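\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\tO}{\widetilde O}
\newcommand{\tC}{\widetilde C}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Sparse General Convolution Reduces to Dense Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A,B$ be integer vectors of length $n$ with entries in $[-\Delta,\Delta]$, and suppose that $A$, $B$ and their convolution $A\star B$ have at most $k$ nonzero entries each. For nonnegative vectors, Bringmann, Fischer and Nakos computed $A\star B$ in time $O(k\log k+\polylog(n\Delta))$ by a reduction to dense convolution. They asked whether the algorithm and the reduction can be extended to vectors with negative entries. So far, time $O(k\log k)$ was known only for $n\le k^{2-\Omega(1)}$, by work of Jin and Xu, and no tight reduction was known.

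We remove the nonnegativity assumption for vectors of \emph{every} length. If dense convolution takes time $D(\cdot)$, our algorithm computes $A\star B$ with error probability $1/\poly(k)$ in expected time
\[
O\big(D(k)+k(\log\log (k\Delta))^{O(1)}+k\log\log n+\polylog(n\Delta)\big).
\]
This is $O(k\log k+\polylog n)$ whenever $\log\Delta\le 2^{(\log k)^{\varepsilon}}$ for an absolute constant $\varepsilon>0$, and in particular for polynomially bounded entries.

The proof confines the carries of linear hashing to the margins of overlapping windows, damps them with a trigonometric polynomial, and decodes each window with a regularized version of Capon's spectral estimator.
\end{abstract}

\section{Introduction}

The convolution of two integer vectors is given by $(A\star B)_c=\sum_{a+b=c}A_aB_b$. Two variants of the problem of computing it are relevant here.
\begin{itemize}
\item \textbf{\textsf{Nonnegative Convolution}} restricts the entries to be nonnegative. It includes sumset computation and is a standard subroutine for Subset Sum, Knapsack and string matching.
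\item \textbf{\textsf{General Convolution}} allows arbitrary signs, and is the same as multiplication in $\Z[X]$. Terms can now cancel on a large scale. For example, the product of $\sum_{j<k}X^j$ and $(1-X)\sum_{j<k}X^{jk}$ has two terms, although the sumset of the supports has more than $k^2$ elements. This paper is about the general variant.
\end{itemize}

\paragraph{Algorithms in the Dense Case.}
For dense vectors the two variants are equivalent, and the Fast Fourier Transform (FFT) solves both in time $O(n\log n)$. Recent preprints go below $n\log n$ for integer multiplication on Turing machines~\cite{OAI1} and for the Fourier transform in exact arithmetic~\cite{OAI2}. We do not use these results. They are, however, a reason to seek sparse algorithms that treat dense convolution as a black box.

\paragraph{Algorithms in the Sparse Case.}
Let $k$ be the largest number of nonzero entries among $A$, $B$ and $A\star B$, and let $\Delta$ bound the absolute values of the input entries. The nonnegative case is well understood. Cole and Hariharan~\cite{CH02} solved it in time $O(k\log^2 n)$. Bringmann, Fischer and Nakos~\cite{BFN21} reduced it to dense convolution and obtained time $O(k\log k+\polylog(n\Delta))$ with error probability $2^{-\sqrt{\log k}}$. Deterministic and Las Vegas algorithms followed~\cite{BFN22}, and Las Vegas time $O(k\log k)$ was reached by Jin and Xu~\cite{JX24} and, more simply, by Vaughn~\cite{Vau26}.

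For general convolution, Nakos~\cite{Nak20} achieved time $\tO(k\log^2n)+\polylog n$, and quasi-linear bit complexity is known as well (see~\cite{HCQG26}). These algorithms lose at least one logarithmic factor compared to the FFT. The one exception that we know of is due to Jin and Xu~\cite{JX24}, who obtain time $O(k\log k)$ if $n\le k^{2-\Omega(1)}$ and $\Delta$ is not too large. Already for $n=k^2$ and $\Delta=1$, the following question (Questions 4 and 5 in~\cite{BFN21}) has remained open:
\begin{center}
\emph{Is sparse convolution as easy as dense convolution, even in the presence of cancellations?}
\end{center}

\subsection{Results}

We use the Word RAM with words of $\Omega(\log(n\Delta))$ bits. Sparse vectors are given as lists of their nonzero entries. Our first result gives the running time of the FFT for vectors of any length.

\begin{theorem}\label{thm:fft}
There is an absolute constant $\varepsilon>0$ such that sparse general convolution with $\log\Delta\le2^{(\log k)^\varepsilon}$ can be solved in expected time $O(k\log k+\polylog n)$ with error probability $1/\poly(k)$.
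\end{theorem}

The condition on $\Delta$ allows, for instance, entries with $\polylog k$ bits. The algorithm need not be told $k$, and the polynomial in the error probability can be prescribed.

Theorem~\ref{thm:fft} is a consequence of a reduction. Let $D(N)$ be the running time of an algorithm that convolves two nonnegative length-$N$ vectors with entries at most $\poly(n\Delta)$ and succeeds with probability $2/3$. We make the usual regularity assumptions that $D(N)/N\ge1$ is nondecreasing and that $D(2N)\le4D(N)$.

\begin{theorem}\label{thm:main}
For all $n$ and $\Delta$, sparse general convolution can be solved with error probability $1/\poly(k)$ in expected time
\[
O\big(D(k)+k(\log\log (k\Delta))^{O(1)}+k\log\log n+\polylog(n\Delta)\big).
\]
\end{theorem}

To deduce Theorem~\ref{thm:fft}, take $D(k)=O(k\log k)$ and let $\varepsilon<1$ be at most the reciprocal of the exponent in the second term. That term is then $O(k\log k)$, and $\polylog\Delta=O(k)$. Finally, $k\log\log n\le k\log k+\log n\log\log n$, as one sees by comparing $k$ with $\log n$.

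If $n,\Delta\le2^{\polylog k}$, the bound in Theorem~\ref{thm:main} reads $O(D(k)+k(\log\log k)^{O(1)})$. Dense convolution is a special case of sparse convolution. Hence in this range \emph{sparse general convolution and dense convolution are equivalent} for randomized algorithms, unless dense convolution can be solved in time $k(\log\log k)^{O(1)}$. The equivalence in~\cite{BFN21} has a proviso of the same kind, with exponent~$2$.

\subsection{Discussion and Open Problems}

\paragraph{Huge Entries.}
Question 4 in~\cite{BFN21} asks for time $O(k\log k+\polylog(n\Delta))$ with no condition on~$\Delta$, and we do not settle it completely. Theorem~\ref{thm:fft} covers $\log\Delta\le2^{(\log k)^\varepsilon}$, and the quadratic algorithm covers $\log\Delta\ge k^{\Omega(1)}$. For $n\le k^{2-\Omega(1)}$, the algorithm of~\cite{JX24} covers $\log\Delta\le2^{\log k/\poly(\log\log k)}$.
\begin{enumerate}
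\item Can the remaining range of $\Delta$ be handled? Section~\ref{sec:huge} explains the obstacle.
\end{enumerate}

\paragraph{Stronger Guarantees.}
Our algorithm is Monte Carlo and its time bound holds in expectation. In these respects the known algorithms for nonnegative vectors remain stronger.
\begin{enumerate}\setcounter{enumi}{1}
\item Can the time bound be made to hold with high probability? Is there a Las Vegas algorithm?
\item Can sparse polynomials over a finite field be multiplied in time $O(k\log k)$? Our method needs the cancellations to take place over $\Z$.
\end{enumerate}

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} outlines the algorithm. Section~\ref{sec:tools} collects tools. Sections~\ref{sec:window}--\ref{sec:guess} prove Theorem~\ref{thm:main}, starting from the innermost subroutine. Appendix~\ref{app:toeplitz} analyzes the Toeplitz solver that we need.

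\section{Preliminaries}\label{sec:prelim}

We write $[N]=\{0,\dots,N-1\}$, $e(\theta)=\exp(2\pi\ii\theta)$ and $\tO(T)=T\polylog T$. Logarithms have base~$2$, and we assume $n,\Delta\ge4$. The support of a vector $V$ is $\supp(V)$, and $\norm V_0$ is its size. Cyclic convolution of length $m$ is denoted by $\star_m$. Polynomials are identified with their coefficient vectors, so $\norm F_1$ is the sum of the absolute values of the coefficients of $F$.

For a matrix $M$, let $\norm M$ be its operator norm and let $\re M=(M+M^*)/2$. If $\re M\succeq\rho I$ with $\rho>0$, then $|x^*Mx|\ge\rho\norm x_2^2$ for all $x$. In particular $M$ is invertible and $\norm{M^{-1}}\le1/\rho$.

The RAM supports arithmetic, shifts, bitwise operations and random words. Dictionaries are implemented by hashing. A uniformly random prime in $[Q,2Q]$ can be sampled in expected time $\polylog Q$, and there are $\Omega(Q/\log Q)$ such primes.

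\paragraph{Parameters.}
Until the end of the proof in Section~\ref{sec:guess}, the letter $k$ denotes a number given to the algorithm. For a sufficiently large constant $c_0$, it satisfies
\begin{equation}\label{eq:standing}
\norm A_0,\norm B_0\le k\qquad\text{and}\qquad k_{\min}:=\lceil\log(n\Delta)\rceil^{c_0}\le k\le n^2 .
\end{equation}
Let $L$ be the least power of two with $L\ge16\log(k\Delta)$. Let $\lambda$ be the least power of two with $(\lambda-1)L\ge\log(2n)$. Then $\lambda L=O(\log(n\Delta))$ and $\log\lambda=O(\log\log n)$. By the choice of $c_0$, both $k$ and $L$ exceed any constant that we need, and each of the additive terms $\poly(\lambda L)$ below is $O(k)$.

\section{Technical Overview}\label{sec:overview}

\subsection{Previous Techniques}
Sparse convolution algorithms hash the indices to about $k$ buckets and convolve the hashed vectors. Hashing modulo a random prime is additive, so it preserves cancellations, but its collision bound is too large by a factor $\log n$. Jin and Xu~\cite{JX24} avoid this loss with the large sieve, which is where they need $n\le k^{2-\Omega(1)}$. Linear hashing has the right collision probability but is additive only up to a carry. The carry splits each output entry into several parts. For nonnegative vectors this costs a constant factor. With cancellations, a zero entry may split into nonzero parts, and the sparsity may grow to $k^2$; see~\cite[Section 3.3]{BFN21}.

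Sparse Fourier transforms~\cite{HIKP12} avoid carries by using smooth windows. A window with leakage $2^{-L}$ costs $\Theta(L)$ samples per bucket. With one entry per bucket, a logarithmic factor is lost again.

\subsection{Our Approach}
We also use smooth windows, but we let each window contain up to $\Theta(L)$ entries and decode them together. Buckets with several entries appear in~\cite{BFN21,JX24}, and filters have been combined with Prony-type methods in signal processing~\cite{HKPV13,PTV16}. The difficulty here is to do so with only $O(k)$ samples in total, for worst-case supports, and for entries of very different magnitudes.

\paragraph{Step 1: Moments of Cells.}
A random additive map sends the indices to a circle of length $m=\Theta(k/L)$, which we cut into unit cells. For each cell of $A$ and of $B$ we compute $O(L)$ trigonometric moments, much as in nonuniform FFTs~\cite{DR93}. Moments multiply under convolution, so we need $O(L)$ dense convolutions of length $m$. These cost $O(D(k))$.

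\paragraph{Step 2: Confining the Carries.}
The product of two cells covers an interval of length two. It need not be sparse, since terms cancel between neighboring intervals. If we add four consecutive intervals, however, all cancellations take place except in the two outermost unit intervals. A trigonometric polynomial of degree $O(L)$ damps these margins by a factor $2^{-\Omega(L)}$. We are left with slightly noisy moments of a measure that has few atoms.

\paragraph{Step 3: Decoding a Window.}
The damping leaves atoms of all sizes down to the noise level, so there is no well-defined number of atoms to give to Prony's method. Instead we use Capon's estimator~\cite{Cap69} $1/(v^*M^{-1}v)$, where $M$ is a Toeplitz matrix of moments. Capon's matrix is positive definite, whereas our weights have both signs. We therefore multiply the moment matrix by $\ii$ and add a multiple of the identity. This yields a pointwise error bound that does not depend on the other weights (Lemma~\ref{lem:capon}). The bound involves only a sum over pairs of indices, so pairwise independence suffices to control it. The atoms are found as near-zeros of $v^*M^{-1}v$.

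\paragraph{Step 4: Long Indices.}
A window is decoded at precision $O(L)$, but an index has $\log n$ bits, which may be much more. As in sparse Fourier transforms, we read off the index from phases. We run $\lambda$ copies of the computation, in which entry $c$ is multiplied by $e(c/2^{\ell L})$ for $\ell\in[\lambda]$. All copies together fit into $O(1)$ words per number.

\paragraph{Step 5: Error Correction.}
Our sketch is linear in the product, so recovered entries can be subtracted. A round with sketch size $s$ reduces the number of errors from $r$ to $O(r^2/s)$. As in~\cite{BFN21}, $O(\log\log k)$ rounds then remove all errors.

\subsection{What Makes Huge Entries Harder?}\label{sec:huge}
The uncancelled terms in the margins can have size $\Delta^2$, while the entries we look for can have size~$1$. A window must therefore have degree $\Omega(\log\Delta)$, and polynomial arithmetic in this degree costs $(\log\log\Delta)^{O(1)}$ per entry. Reducing the entries modulo a small prime does not help, because the integer product of the reduced vectors is no longer sparse.

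\section{Tools}\label{sec:tools}

\subsection{Word-Level Parallelism}
A \emph{bundle} is an integer in $[2^{\lambda L}]$. It occupies $O(1)$ words. We view its base-$2^L$ digits as $\lambda$ \emph{lanes}, numbered from the least significant one. A tuple of $s$ bundles stores a string of $sL$ bits in each lane. In constant time we can shift the lanes, extract one lane, or copy a digit to all lanes (by multiplying with $\sum_\ell2^{\ell L}$). The next two lemmas are standard packing arguments.

\begin{lemma}[Lane-Wise Evaluation]\label{lem:lanes}
Let $f$ map $sL$ bits to $s'L$ bits, and suppose that a fixed multitape Turing machine computes $f$ in $T$ steps, where $(s+s')L\le T\le\poly(L)$. Then $f$ can be applied to all lanes of $N$ given $s$-tuples of bundles in time $O(N(T/L)\log L)+\poly(\lambda L)$.
\end{lemma}
\begin{proof}
By~\cite{PF79}, $f$ has a Boolean circuit with $O(T\log T)$ gates, which can be constructed in time $\poly(T)$. Process $L$ tuples at a time. For each of the $s$ input positions, the $L$ bundles hold an $L\times L$ bit matrix in every lane. We transpose these $\lambda$ matrices simultaneously by $\log L$ rounds of masked block swaps, in time $O(L\log L)$. Each bundle now holds one input bit of $\lambda L$ different instances. Evaluate the circuit with bitwise operations and transpose the outputs back. The cost is $O(T\log L)$ per $L$ tuples.
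\end{proof}

A \emph{local routine} is a Turing machine that takes $\tO(L^2)$ steps and whose input and output have $O(L^2)$ bits. By Lemma~\ref{lem:lanes}, running it in all lanes costs amortized time $\tO(L)$. Arithmetic on $O(L)$-bit fixed-point numbers takes $\tO(L)$ steps, and so do the functions $e(\cdot)$ and $\arg$~\cite{SS71,Bre76}. Such operations thus cost amortized time $\polylog L$ in all lanes together.

\begin{lemma}[Lane-Wise Convolution]\label{lem:laneconv}
Let $m$ be a power of two with $\lambda\le m\le k^2$. Suppose that we are given, in each lane, two length-$m$ vectors of signed $O(L)$-bit integers. All $\lambda$ cyclic convolutions can be computed in expected time $O(D(m)+m\log\lambda+m\polylog L)+\poly(\lambda L)$, with failure probability at most $k^{-3}$.
\end{lemma}
\begin{proof}
Splitting the entries by sign and into digits of $L/4$ bits leaves $O(1)$ instances with entries in $[2^{L/4}]$. Their outputs are at most $m2^{L/2}<2^L$. Transpose the $\lambda\times\lambda$ blocks of digits formed by $\lambda$ consecutive bundles, in total time $O(m\log\lambda)$. Each input vector of each lane is now a vector of $m/\lambda$ integers, and each integer holds $\lambda$ consecutive entries as its base-$2^L$ digits.

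Convolve these vectors with the dense algorithm, which takes time $\lambda D(m/\lambda)\le D(m)$. Output entry $j$ has $2\lambda-1$ digits, which are the contributions to positions $j\lambda,\dots,j\lambda+2\lambda-2$. No digit overflows. Add the upper half of each entry to the next entry, wrap around cyclically, and transpose back.

The dense algorithm may err, so we check each call and repeat it until the check passes. Fix a prime $q\in[2^{3\lambda L},2^{3\lambda L+1}]$. We check that the output entries lie in $[q]$ and test the polynomial identity at a random point of $\Z_q$, in linear time. A wrong output passes with probability at most $2m/q$. In expectation each call is made at most $3/2$ times, so the failure probability is $O(\lambda m/q)\le k^{-3}$.
\end{proof}

\subsection{Numerical Computations}
In this subsection, to \emph{approximate} a value means to compute it with absolute error $2^{-cL}$, for any prescribed constant $c$. Real inputs are supplied with $O(L)$ bits, where the constant depends on $c$. Polynomials with fixed-point coefficients can be multiplied in quasi-linear bit complexity by Kronecker substitution. The following lemma is classical; see, e.g.,~\cite{Kir98}.

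\begin{lemma}[Power Sums and Evaluation]\label{lem:powersums}
Let $z_a=e(\theta_a)$ be $O(L)$ points on the unit circle. There are local routines that approximate
\begin{enumerate}
\item[(i)] the sums $\sum_aw_az_a^j$ for all $|j|\le O(L)$, given complex weights with $|w_a|\le2^{O(L)}$;
\item[(ii)] all values $F(z_a)$, given a polynomial $F$ of degree $O(L)$ with $\norm F_1\le2^{O(L)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), add the fractions $w_a/(1-z_aX)$ along a binary tree and expand the sum as a power series by Newton iteration. Negative $j$ are handled by replacing $z_a$ with $\overline{z_a}$. For (ii), use the remainder tree, dividing by Newton iteration.

A product of $s=O(L)$ factors $1-z_aX$ has norm at most $2^s$, and the coefficients of its inverse are dominated by those of $(1-X)^{-s}$. Hence all exact intermediate polynomials have norm $2^{O(L)}$. Both computations consist of $O(\log^2L)$ layers of polynomial additions and multiplications, of total degree $O(L)$ per layer. A layer increases the absolute error by a factor $2^{O(L)}$. So a working precision of $O(L\log^2L)$ bits suffices, and the number of steps is $\tO(L^2)$. The exact results are $2^{O(L)}$-Lipschitz in the inputs, which justifies the input precision.
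\end{proof}

We use Pan's factorization algorithm, in the form stated in~\cite[Theorem 2]{MSW15}.

\begin{theorem}[Pan~\cite{Pan02}]\label{thm:pan}
Let $F$ be a complex polynomial of degree $N$ with leading coefficient $F_N$ and with all roots in the unit disk. For any integer $b\ge N\log N$, one can compute $r_1,\dots,r_N$ such that $\norm{F-F_N\prod_j(z-r_j)}_1\le2^{-b}\norm F_1$, using $\tO(N)$ operations at a precision of $O(b)$ bits.
\end{theorem}

For $N=O(L)$ and $b=\tO(L)$, this takes time $\tO(L)$ on our machine. Finally, for an invertible $d\times d$ matrix $M$, define
\[
K_M(z)=\sum_{j,j'\in[d]}(M^{-1})_{j,j'}\,z^{j-j'} .
\]
For $|z|=1$ we have $K_M(z)=v(z)^*M^{-1}v(z)$, where $v(z)=(z^{-j})_{j\in[d]}$. The following theorem is proved in Appendix~\ref{app:toeplitz}.

\begin{theorem}[Toeplitz Kernels]\label{thm:toeplitz}
Let $2\le d=O(L)$. There is a local routine that approximates the coefficients of $K_M$, given a $d\times d$ Toeplitz matrix $M$ with $\re M\succeq I$ whose entries are Gaussian integers of $O(L)$ bits.
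\end{theorem}

We run all numerical routines with a clock and truncate their outputs to the expected size. An inadmissible input can therefore spoil a result, but not a time bound.

\section{Decoding a Window}\label{sec:window}

This section shows how to recover the sparse central part of a measure whose margins are arbitrary. Set
\[
d=2L+2,\qquad h=40L,\qquad \eta=2^{2L},\qquad \zeta(y)=e\big(\tfrac{y-1/2}{6}\big),\qquad g(y)=(1+\re\zeta(y))^h .
\]
We have $0\le g\le2^h$, and
\begin{gather}
g\ge2^{h/2}\ \text{ on }[0,1],\qquad g\le1\ \text{ on }[-2,-1]\cup[2,3],\label{eq:g}\\
\tfrac23|y-y'|\le|\zeta(y)-\zeta(y')|\le2|y-y'|\quad\text{ for }|y-y'|\le3.\label{eq:zeta}
\end{gather}

Let $P\le2^L$ be a given positive integer, and call the elements of $\frac1P\Z$ \emph{grid points}. A \emph{window} is a function $\mu\colon[-2,3)\to\R$ that is supported on grid points and satisfies $\sum_y|\mu(y)|\le2^L$. Its \emph{moments} are the numbers $\widehat\mu_j=\sum_y\mu(y)\zeta(y)^j$ for $|j|\le h+d$. Let $Y=\supp(\mu)\cap[-1,2)$. A grid point $y\in[0,1)$, which need not belong to $Y$, is \emph{uncrowded} if
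\[
\sum_{y'\in Y\setminus\{y\}}\log\frac3{|y-y'|}\le L .
\]

\begin{lemma}\label{lem:window}
Suppose that we are given the moments of a window $\mu$ up to error $2^{-h}$.
\begin{enumerate}
\item[(a)] Given also $L$ grid points in $[0,1)$, a local routine outputs an estimate for each of them. For every uncrowded point $y$, the estimate is within $2^{-2L}$ of $\mu(y)$.
\item[(b)] With $O(1)$ local routines and $\tO(L)$ further time, we can list at most $45L$ grid points in $[0,1)$, among them every uncrowded $y$ with $|\mu(y)|\ge1$.
\end{enumerate}
\end{lemma}

The proof rests on the following property of the regularized estimator.

\begin{lemma}[Signed Capon Estimator]\label{lem:capon}
Let $w$ be a real-valued function on the unit circle with finite support, and let
\[
M=\eta I+\ii\sum_{z'}w(z')\,v(z')v(z')^*+E,\qquad\norm E\le\eta/2 .
\]
Let $|z|=1$, and let $Q$ be a polynomial of degree less than $d$ that vanishes on $\supp(w)\setminus\{z\}$ but not at $z$. Then $\re M\succeq\frac\eta2I$, $K_M(z)\ne0$, and
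\[
\left|\frac1{K_M(z)}-\ii w(z)\right|\le5\eta\,\frac{\norm Q_1^2}{|Q(z)|^2}.
\]
\end{lemma}
\begin{proof}
Write $v=v(z)$ and $M_0=M-\ii w(z)vv^*$. Since $w$ is real, $\re M=\re M_0=\eta I+\re E\succeq\frac\eta2I$. Let $x=M_0^{-1}v$ and $K_0=v^*x$. Then
\[
|K_0|=|x^*M_0^*x|\ge\tfrac\eta2\norm x_2^2 .
\]
As $v(z')^*Q=Q(z')$ for all $z'$ on the circle, we have $Q^*M_0=Q^*(\eta I+E)$. Therefore
\[
|Q(z)|=|Q^*v|=|Q^*(\eta I+E)x|\le\tfrac{3\eta}2\norm Q_1\norm x_2 .
\]
Combining the two inequalities gives $1/|K_0|\le\frac92\eta\norm Q_1^2/|Q(z)|^2$. Finally, $Mx=(1+\ii w(z)K_0)v$, and this vector is nonzero because $M$ is invertible. Hence $K_M(z)=K_0/(1+\ii w(z)K_0)$, that is, $1/K_M(z)=\ii w(z)+1/K_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
We have $g(y)=\sum_{|j|\le h}g_j\zeta(y)^j$ with $g_j\ge0$ and $\sum_jg_j=2^h$. One polynomial multiplication therefore gives the numbers $\sum_y\mu(y)g(y)\zeta(y)^j$ for $|j|<d$, up to error~$1$. Round them to Gaussian integers $t_j$. By~\eqref{eq:g}, the points outside $Y$ contribute at most $2^L$, so
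\[
\Big|t_j-\sum_{y\in Y}\mu(y)g(y)\zeta(y)^j\Big|\le2^{L+1}.
\]
Let $M=\eta I+\ii\,(t_{j'-j})_{j,j'\in[d]}$. This matrix has the form required by Lemma~\ref{lem:capon}, with weights $w(\zeta(y))=\mu(y)g(y)$ for $y\in Y$ and with $\norm E\le d2^{L+1}\le\eta/2$. We approximate $K=K_M$ by Theorem~\ref{thm:toeplitz}.

\medskip\noindent\emph{Part (a).}
Let $y$ be uncrowded. Each term in the defining sum is at least $\log\frac32>\frac12$, so $s=|Y\setminus\{y\}|$ is at most $2L$. Let $Q(z)=\prod_{y'\in Y\setminus\{y\}}(z-\zeta(y'))$. Then $\norm Q_1\le2^s$, and by~\eqref{eq:zeta},
\[
\frac{|Q(\zeta(y))|}{\norm Q_1}\ge\prod_{y'\in Y\setminus\{y\}}\frac{|y-y'|}3\ge2^{-L}.
\]
Lemma~\ref{lem:capon} yields
\begin{equation}\label{eq:estimate}
\left|\frac1{K(\zeta(y))}-\ii\mu(y)g(y)\right|\le5\cdot2^{4L}\le2^{5L}.
\end{equation}
We evaluate $K$ at the given points up to error $2^{-3h}$ (Lemma~\ref{lem:powersums}). By~\eqref{eq:estimate} we have $|1/K(\zeta(y))|\le2^{h+L+1}$, so this determines $1/K(\zeta(y))$ up to error~$1$. We output its imaginary part divided by $g(y)$. As $g(y)\ge2^{20L}$, the error is less than $2^{-2L}$.

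\medskip\noindent\emph{Part (b).}
Let $y$ be uncrowded with $|\mu(y)|\ge1$. Put $y^+=y+2^{-3L}$, $z_0=\zeta(y)$ and $z_1=\zeta(y^+)$. We first show that $|K|$ is much smaller at $z_0$ than at $z_1$. By~\eqref{eq:g} and~\eqref{eq:estimate},
\[
|K(z_0)|\le2^{-19L}.
\]
Grid points are at least $2^{-L}$ apart. Hence $y^+\notin Y$, and $|y^+-y'|\ge|y-y'|/2$ for all $y'\in Y\setminus\{y\}$. The polynomial $Q^+(z)=(z-z_0)Q(z)$ has degree at most $2L+1<d$, vanishes on $\supp(w)$, and satisfies
\[
\frac{|Q^+(z_1)|}{\norm{Q^+}_1}\ge\frac{2^{-3L}}3\cdot2^{-s}\cdot2^{-L}\ge2^{-7L}.
\]
Lemma~\ref{lem:capon}, applied at $z_1$, gives $|1/K(z_1)|\le5\cdot2^{16L}$. Thus $|K(z_1)|\ge2^{-17L}$.

Now consider the polynomial $p(z)=z^{d-1}K(z)$, which has degree at most $2d-2$ and norm $\norm p_1\le2d^2/\eta$. Compute $\widetilde p$ of degree at most $2d-2$ with $\norm{\widetilde p-p}_1\le2^{-h}$, and let
\[
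F(z)=\widetilde p(z)+2^{-h}z^N,\qquad N=h+2d\le45L .
\]
For $|z|\ge2$ we have $2^{-h}|z|^N\ge|z|^{2d}>|\widetilde p(z)|$. So all roots of $F(2z)$ lie in the unit disk, and its norm is at most $2^{2d+1}$. Apply Theorem~\ref{thm:pan} to $F(2z)$ with $b=N\lceil\log N\rceil$, and undo the scaling. We obtain $\widehat F(z)=2^{-h}\prod_{j=1}^N(z-r_j)$ with $|\widehat F-F|\le2^{-h}$ on the unit circle. On the circle we then have $|\widehat F-p|\le3\cdot2^{-h}$, and so
\[
|\widehat F(z_1)|>3\,|\widehat F(z_0)| .
\]
If every $r_j$ were at distance at least $N|z_1-z_0|$ from $z_0$, we would have $|\widehat F(z_1)|\le(1+1/N)^N|\widehat F(z_0)|$, a contradiction. Hence some $r_j$ is within $2N2^{-3L}\le2^{-2L}$ of $\zeta(y)$. For each $r_j$ with $\frac12\le|r_j|\le2$, we compute its argument, convert it to a position in $[-\frac52,\frac72)$, and round to the nearest grid point. We keep the results that lie in $[0,1)$. This list contains $y$.
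\end{proof}

\section{Sketching the Residual}\label{sec:sketch}

Let $\tC$ be an integer vector of length $2n$ with $\norm\tC_0=O(k)$ and $\norm\tC_\infty\le k\Delta^2$. We call $R=A\star B-\tC$ the \emph{residual} and write $r=\norm R_0$. Note that
\begin{equation}\label{eq:mass}
\norm A_1\norm B_1+\norm\tC_1\le2^L .
\end{equation}
Let $m\ge\max(\lambda,8)$ be a power of two such that $s=mL$ is $O(k)$. Our aim is a sketch of size $s$ from which most of $R$ can be read.

\begin{lemma}\label{lem:sketch}
There is a randomized sketch of $R$ whose hash function makes every index in $[2n]$ either \emph{good} or \emph{bad}. A fixed index is bad with probability at most $\gamma_0r/s$, for an absolute constant~$\gamma_0$. The sketch supports two operations:
\begin{itemize}
\item \textsc{Locate} returns a set of at most $45s$ indices that contains every good $c\in\supp(R)$.
\item \textsc{Estimate}$(X)$, for $|X|=O(k)$, returns an integer for each $c\in X$. If $c$ is good, this integer is $R_c$.
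\end{itemize}
Building the sketch and running either operation takes expected time $O(D(s)+s\log\lambda+k\polylog L)$. The guarantees of the two operations hold provided that none of $O(L)$ calls to Lemma~\ref{lem:laneconv} fails.
\end{lemma}

The algorithm does not need to know which indices are good. We describe the hash function, the sketch and the two operations in turn.

\subsection{Hashing to a Circle}
Pick a random prime $P\in[k^3,2k^3]$ and a random $\sigma\in\{1,\dots,P-1\}$. Define
\[
x(c)=\frac mP\,(\sigma c\bmod P),\qquad u(c)=\lfloor x(c)\rfloor,\qquad f(c)=x(c)-u(c).
\]
Then $x(a+b)\equiv x(a)+x(b)\pmod m$. We call $u(c)\in[m]$ the \emph{cell} of $c$. Note that $P\le2^L$ and that $f(c)$ is a grid point.

Let $\varphi(\xi)=\log(3/\xi)$ for $0<\xi<2$, let $\varphi(0)=\infty$, and let $\varphi(\xi)=0$ for $\xi\ge2$. Write $\operatorname{dist}$ for the distance in $\R/m\Z$. An index $c$ is \emph{good} if
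\[
\sum_{c'\in\supp(R)\setminus\{c\}}\varphi\big(\operatorname{dist}(x(c),x(c'))\big)\le L .
\]

\begin{lemma}[Most Indices are Good]\label{lem:good}
Every fixed index is bad with probability $O(r/s)$.
\end{lemma}
\begin{proof}
A nonzero difference $c-c'$ has at most $\log(2n)$ prime factors. By~\eqref{eq:standing}, it is divisible by $P$ with probability at most $k^{-2}\le1/s$. So except with probability $r/s$, the prime $P$ divides none of the differences in the sum. Fix such a prime. Each $x(c)-x(c')$ is then uniform among the $P-1$ nonzero multiples of $m/P$ modulo $m$. As $\varphi$ is nonincreasing, each term of the sum has expectation at most
\[
\frac2{P-1}\sum_{j\ge1}\varphi\Big(\frac{jm}P\Big)\le\frac{2P}{(P-1)m}\int_0^2\varphi(\xi)\,d\xi=O(1/m).
\]
By Markov's inequality, the sum exceeds $L$ with probability $O(r/(mL))$.
\end{proof}

\subsection{From Cells to Windows}
For each lane $\ell\in[\lambda]$, let $\chi_\ell(c)=e(c/2^{\ell L})$. Then $\chi_\ell(a+b)=\chi_\ell(a)\chi_\ell(b)$, and $\chi_0=1$.

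For a lane $\ell$ and a cell $u$, define a complex function $\mu_{\ell,u}$ on $[-2,3)$ by adding up the following masses, for each offset $o\in\{-2,-1,0,1\}$:
\begin{itemize}
\item mass $A_aB_b\,\chi_\ell(a+b)$ at the point $o+f(a)+f(b)$, for all $a,b$ with $u(a)+u(b)\equiv u+o\pmod m$;
\item mass $-\tC_c\,\chi_\ell(c)$ at the point $o+f(c)$, for all $c$ with $u(c)\equiv u+o\pmod m$.
\end{itemize}
By~\eqref{eq:mass}, both $\re\mu_{\ell,u}$ and $\im\mu_{\ell,u}$ are windows. The next lemma says that all cancellations take place in their central part.

\begin{lemma}[Carries Stay in the Margins]\label{lem:carry}
For every $y\in[-1,2)$,
\[
\mu_{\ell,u}(y)=\sum_{c\,:\,x(c)\equiv u+y\ (\mathrm{mod}\ m)}R_c\,\chi_\ell(c).
\]
Consequently, if $c$ is good and $u=u(c)$, then $\mu_{\ell,u}(f(c))=R_c\chi_\ell(c)$, and $f(c)$ is uncrowded in both $\re\mu_{\ell,u}$ and $\im\mu_{\ell,u}$.
\end{lemma}
\begin{proof}
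A pair $(a,b)$ that places mass at $y$ satisfies $x(a+b)\equiv u+y$. Conversely, suppose that $x(a+b)\equiv u+y$. Then $o=y-f(a)-f(b)$ is an integer with $u(a)+u(b)\equiv u+o$. It lies in $(y-2,y]\subseteq(-3,2)$, so it is one of the four offsets. Thus the pair places its mass at $y$ exactly once. The same argument applies to the entries of $\tC$, which proves the formula.

If $c$ is good, no other index of $\supp(R)$ is hashed to $x(c)$. This gives the value at $f(c)$. Each other support point $y'\in[-1,2)$ comes from an index $c'\in\supp(R)\setminus\{c\}$ with $\operatorname{dist}(x(c),x(c'))=|f(c)-y'|<2$, and distinct points come from distinct indices. Hence $f(c)$ is uncrowded.
\end{proof}

The sketch consists of the moments of all these windows, with lane $\ell$ holding those of $\mu_{\ell,u}$.

\begin{lemma}[Building the Sketch]\label{lem:build}
The moments of all windows $\re\mu_{\ell,u}$ and $\im\mu_{\ell,u}$ can be computed up to error $2^{-h}$ in expected time $O(D(s)+s\log\lambda+k\polylog L)$, with $O(L)$ calls to Lemma~\ref{lem:laneconv}.
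\end{lemma}
\begin{proof}
For $V\in\{A,B,\tC\}$ and $|j|\le h+d$, define a length-$m$ vector by
\[
V^{\ell,j}_u=\sum_{c\,:\,u(c)=u}V_c\,\chi_\ell(c)\,e\big(jf(c)/6\big),
\]
and let $Z^{\ell,j}=A^{\ell,j}\star_mB^{\ell,j}-\tC^{\ell,j}$. By the definition of $\mu_{\ell,u}$, its $j$-th moment is
\begin{equation}\label{eq:moments}
\widehat\mu_j=\sum_{o=-2}^1e\big(j(o-\tfrac12)/6\big)\,Z^{\ell,j}_{(u+o)\bmod m}.
\end{equation}
The real and imaginary parts of $\mu_{\ell,u}$ have the moments $(\widehat\mu_j+\overline{\widehat\mu_{-j}})/2$ and $(\widehat\mu_j-\overline{\widehat\mu_{-j}})/(2\ii)$. All $V^{\ell,j}_u$ are at most $2^L$ in absolute value, and $m\le2^L$. So it suffices to know them up to error $2^{-2h}$, which takes $O(L)$ bits each.

To compute them, sort the nonzero entries of $V$ by cell and cut each cell into chunks of at most $L$ entries. There are $O(k/L+m)=O(k/L)$ chunks. Up to error $2^{-O(L)}$, the value $\chi_\ell(c)$ depends only on the base-$2^L$ digits of $c$ in positions $\ell-1,\dots,\ell-O(1)$. With $O(1)$ shifts of $c$ we move these digits into lane $\ell$, for all $\ell$ at once. We copy $V_c$ and $f(c)$ to all lanes. By Lemma~\ref{lem:powersums}, the contribution of a chunk is then computed by a local routine. The chunks of each cell are added pairwise, in $O(\log k)$ batches. By Lemma~\ref{lem:lanes}, all this takes time $k\polylog L$.

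The vectors $Z^{\ell,j}$ require $O(L)$ calls to Lemma~\ref{lem:laneconv}. As $L\cdot D(m)\le D(s)$, these cost $O(D(s)+s\log\lambda+k\polylog L)$. Finally, evaluating~\eqref{eq:moments} takes time $s\polylog L$.
\end{proof}

\subsection{Reading the Sketch}

\begin{proof}[Proof of Lemma~\ref{lem:sketch}]
Given Lemmas~\ref{lem:good} and~\ref{lem:build}, it remains to implement the two operations.

For \textsc{Estimate}, group the indices of $X$ by cell into $O(k/L)$ chunks of at most $L$ indices. For a chunk in cell $u$, apply Lemma~\ref{lem:window}(a) to the real window $\mu_{0,u}$ and the points $f(c)$. Round the estimates to integers. By Lemma~\ref{lem:carry}, the result is $R_c$ for every good $c$.

For \textsc{Locate}, apply Lemma~\ref{lem:window}(b) to $\mu_{0,u}$ for every cell $u$. This lists at most $45s$ pairs $(u,y)$. By Lemma~\ref{lem:carry}, the list contains $(u(c),f(c))$ for every good $c\in\supp(R)$. For all listed pairs, estimate $\re\mu_{\ell,u}(y)$ and $\im\mu_{\ell,u}(y)$ in all lanes by Lemma~\ref{lem:window}(a).

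We now turn each pair into at most one index. Suppose that the pair is $(u(c),f(c))$ for a good $c\in\supp(R)$; for other pairs the outcome does not matter. Rounding lane $0$ gives the nonzero integer~$R_c$. Dividing by it gives every $\chi_\ell(c)$ up to error $2^{1-2L}$. Taking arguments, we obtain numbers
\[
\theta_\ell=\frac c{2^{\ell L}}+\nu_\ell+\epsilon_\ell\in[0,1)\qquad\text{with }\nu_\ell\in\Z\text{ and }|\epsilon_\ell|\le2^{1-2L}.
\]
Here we set $\theta_0=\epsilon_0=0$ and $\nu_0=-c$. For $\ell\ge1$, rounding $2^L\theta_\ell-\theta_{\ell-1}$ gives the integer $q_\ell=2^L\nu_\ell-\nu_{\ell-1}$. The following sum telescopes:
\[
\sum_{\ell=1}^{\lambda-1}q_\ell\,2^{(\ell-1)L}=2^{(\lambda-1)L}\nu_{\lambda-1}+c .
\]
As $c<2n\le2^{(\lambda-1)L}$, reducing it modulo $2^{(\lambda-1)L}$ gives $c$. The $q_\ell$ are computed lane-wise after one shift of the lanes. Since $0\le q_\ell+1<2^{2L}$, the numbers $q_\ell+1$ occupy two bundles, and reading these bundles as integers yields the sum in constant time. We return the set of all results that lie in $[2n]$.

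Each operation uses $O(k/L)$ local routines, $O(k)$ lane-wise arithmetic operations and at most $m$ calls to Theorem~\ref{thm:pan}. The time is $k\polylog L$.
\end{proof}

\section{Error Correction}\label{sec:correction}

We now combine several sketches to compute the convolution exactly, assuming that $k$ bounds the output size.

\begin{lemma}\label{lem:correction}
Under assumption~\eqref{eq:standing}, Algorithm~\ref{alg:main} runs in expected time $O(D(k)+k\log\lambda+k\polylog L)$ and returns a vector $\tC$ with $\norm\tC_0=O(k)$ and $\norm\tC_\infty\le k\Delta^2$. If $\norm{A\star B}_0\le k$, then $\tC=A\star B$ with probability at least $9/10$.
\end{lemma}

\begin{algorithm}[ht]
\caption{$\textsc{Recover}(A,B,k)$, where $\kappa$ is a sufficiently large constant}\label{alg:main}
\begin{algorithmic}[1]
\State $\tC\gets0$
\For{$i\gets0,\dots,\lceil\log\log(4k)\rceil-1$}
\State Let $m_i$ be the least power of two such that $s_i=m_iL\ge\kappa k/2^i$
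\State Build three independent sketches of $A\star B-\tC$, each of size $s_i$
\State $X\gets\textsc{Locate}$ on the first sketch
\State $V\gets\textsc{Estimate}(X)$ on the second sketch
\State $W\gets\textsc{Estimate}(X)$ on the third sketch
\For{$c\in X$}
\If{$V_c=W_c$ and $|\tC_c+V_c|\le k\Delta^2$} $\tC_c\gets\tC_c+V_c$
\EndIf
\EndFor
\EndFor
\State\Return $\tC$
\end{algorithmic}
\end{algorithm}

The hypotheses of Section~\ref{sec:sketch} hold in every round. Indeed, $m_i\ge k/(L\log(4k))\ge\max(\lambda,8)$ by~\eqref{eq:standing}, and $\norm\tC_0\le45\sum_is_i=O(k)$. The algorithm makes $O(L\log\log k)$ calls to Lemma~\ref{lem:laneconv}, so the probability that any of them fails is at most $1/k$. We account for this at the end, and first analyze the process in which these calls are always correct. Let $r_i$ be the sparsity of the residual at the start of round $i$.

\begin{lemma}[Progress in One Round]\label{lem:round}
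Conditioned on the state at the start of round $i$, the expectation of $r_{i+1}$ is at most $\gamma r_i^2/s_i$, for an absolute constant $\gamma\ge1$.
\end{lemma}
\begin{proof}
Let $R$ be the residual at the start of the round, and let $\beta=\gamma_0r_i/s_i$. An index of $\supp(R)$ that is good in all three sketches is corrected, because $|(A\star B)_c|\le k\Delta^2$. So in expectation at most $3\beta r_i$ indices of $\supp(R)$ remain wrong.

An index outside $\supp(R)$ becomes wrong only if it lies in $X$ and both of its estimates are nonzero. It must then be bad in both the second and the third sketch. These sketches are independent of each other and of $X$. In expectation there are therefore at most $45s_i\beta^2$ such indices. Take $\gamma=1+3\gamma_0+45\gamma_0^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:correction}]
Let $\kappa=256\gamma$, and suppose that $r_0\le k$. By Markov's inequality, the bound
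\[
r_{i+1}\le2^{i+5}\,\frac{\gamma r_i^2}{s_i}\le\frac{4^ir_i^2}{8k}
\]
holds in all rounds, except with probability $\sum_i2^{-i-5}\le1/16$. In terms of $\rho_i=4^ir_i/(2k)$, it says that $\rho_{i+1}\le\rho_i^2$. As $\rho_0\le1/2$, we get $r_i\le2k\cdot2^{-2^i}$, which is less than $1$ for $i=\lceil\log\log(4k)\rceil$. The failure probability is at most $1/16+1/k\le1/10$.

For the running time, note that $s_i\le2\kappa k/2^i$. The regularity of $D$ gives $\sum_iD(s_i)=O(D(k))$, and also $\sum_is_i\log\lambda=O(k\log\lambda)$. The term $k\polylog L$ is paid in each of $O(\log\log k)=O(\log L)$ rounds.
\end{proof}

\section{Estimating \texorpdfstring{$k$}{k}}\label{sec:guess}

It remains to find a bound on the output size and to reduce the error probability. Both are done by doubling and verification. The verifier is that of Giorgi, Grenet and Perret du Cray~\cite{GGP23}; we include a proof of its running time in our model.

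\begin{lemma}[Verification]\label{lem:verify}
Assume~\eqref{eq:standing}, and let $\tC$ be a vector of length $2n$ with $\norm\tC_0=O(k)$ and $\norm\tC_\infty\le k\Delta^2$. For every constant integer $c\ge1$ there is a test with expected time $O(k)$ that always accepts if $\tC=A\star B$, and otherwise accepts with probability at most $k^{-c}$.
\end{lemma}
\begin{proof}
Pick random primes $p\in[k^{c+5},2k^{c+5}]$ and $q\in[k^{2c+7},2k^{2c+7}]$, and a random $\xi\in\Z_q^\times$. View $R=A\star B-\tC$ as a polynomial and let $R_p=R\bmod(X^p-1)$. Accept if $R_p(\xi)=0$ in $\Z_q$.

Suppose that $R\ne0$, and fix one of its $O(k^2)$ nonzero coefficients. Its exponent is congruent modulo $p$ to that of another one with probability $O(k^2\log n\log k/k^{c+5})=O(k^{-c-1})$. Otherwise it is a coefficient of $R_p$. It is at most $2k\Delta^2$ in absolute value, so $q$ divides it with probability $O(k^{-c-1})$. If neither event occurs, $\xi$ is a root of $R_p$ with probability at most $p/(q-1)=O(k^{-c-1})$.

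To evaluate $R_p(\xi)$, write $a'=a\bmod p$ and $b'=b\bmod p$. The contribution of $A\star B$ is
\[
\sum_aA_a\xi^{a'}\Big(\sum_{b\,:\,b'<p-a'}B_b\xi^{b'}+\xi^{-p}\sum_{b\,:\,b'\ge p-a'}B_b\xi^{b'}\Big).
\]
Every power of $\xi$ that we need is a product of $O(1)$ entries from tables of size $k$. After radix sorting the residues, prefix sums and one scan give the value in time $O(k)$. The contribution of $\tC$ is evaluated directly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
From here on, $k=\max(\norm A_0,\norm B_0,\norm{A\star B}_0)$ again. Let $k_0=\max(\norm A_0+\norm B_0,k_{\min})$, and try the guesses $k^*=k_0,2k_0,4k_0,\dots$ in turn. If $k^*\ge\norm A_0\norm B_0$, compute $A\star B$ directly in expected time $O(k^*)$ and stop. Otherwise $k^*$ satisfies~\eqref{eq:standing}. We then run $\textsc{Recover}(A,B,k^*)$ and return its output if Lemma~\ref{lem:verify} accepts it.

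Let $k^{-c}$ be the desired error probability, and use the verifier with exponent $2c+1$. Since $k\le k_0^2$, a wrong vector is returned with probability at most $\sum_j(2^jk_0)^{-2c-1}\le k^{-c}$.

A guess $k^*$ costs expected time $O(T(k^*))$, where
\[
T(x)=D(x)+x\log\log n+x(\log\log(x\Delta))^{O(1)}.
\]
For $x\ge k_{\min}$ we have $2T(x)\le T(2x)\le4T(x)$. Let $k_1=O(k+k_{\min})$ be the first guess that is at least $k$. The guesses up to $k_1$ cost $O(T(k_1))$ in total. From $k_1$ on, each guess ends the algorithm with probability at least $9/10$. So the later guesses cost $O(\sum_j10^{-j}4^j\,T(k_1))=O(T(k_1))$ in expectation. Finally, $T(k_1)=O(T(k)+\polylog(n\Delta))$.
\end{proof}

\appendix
\section{Computations with Toeplitz Matrices}\label{app:toeplitz}

We prove Theorem~\ref{thm:toeplitz}. The algorithm is the divide-and-conquer form of the Levinson--Schur recursion (cf.~\cite{BGY80,AG88}), and the algebraic identities below are classical. What we need in addition is a bound on the precision. Peng and Vempala~\cite{PV21} prove a bound of this type for a different solver. We give a direct backward error analysis.

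Write $M_{j,j'}=a_{j'-j}$, and let $\Lambda$ be the linear functional with $\Lambda(z^j)=a_j$ for $|j|<d$. Let $M_j$ be the leading block of $M$ with $j+1$ rows, and let $\mathbf e_0,\dots,\mathbf e_j$ be the unit vectors. For a polynomial $F$ of degree at most $j$ we have $(M_jF)_i=\Lambda(z^{-i}F)$.

Given arbitrary complex parameters $\alpha_j,\beta_j$, define
\[
S_j=\begin{pmatrix}z&-\alpha_j\\-\beta_jz&1\end{pmatrix},\qquad
\Theta_{i,j}=S_{j-1}\cdots S_i,\qquad
\binom{\Phi_j}{\Psi_j}=\Theta_{0,j}\binom11,
\]
as well as $\delta_0=a_0$ and $\delta_{j+1}=(1-\alpha_j\beta_j)\delta_j$. Then $\Phi_j$ is monic of degree $j$, and $\Psi_j$ has degree at most $j$ and constant term $1$. We say that the parameters \emph{fit} $\Lambda$ up to $j$ if
\begin{equation}\label{eq:fit}
\Lambda(z\Phi_i)=\alpha_i\delta_i\quad\text{and}\quad\Lambda(z^{-i-1}\Psi_i)=\beta_i\delta_i\qquad\text{for all }i<j .
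\end{equation}
In this case, substituting the recursion shows by induction that
\begin{equation}\label{eq:levinson}
M_i\Phi_i=\delta_i\mathbf e_i\quad\text{and}\quad M_i\Psi_i=\delta_i\mathbf e_0\qquad\text{for all }i\le j .
\end{equation}
Conversely, any choice of parameters fits exactly one functional with a given $a_0$, since the two equations in~\eqref{eq:fit} can be solved for $a_{i+1}$ and $a_{-i-1}$.

\begin{lemma}[Size Bounds]\label{lem:sizes}
Suppose that the parameters fit $\Lambda$ up to $j$, that $\re M_j\succeq\frac12I$, and that the entries of $M_j$ are at most $2^{O(L)}$ in absolute value. Then the following hold, with constants independent of~$j$.
\begin{enumerate}
\item[(i)] For $i\le i'\le j$, the numbers $|\delta_i|^{\pm1}$ and the norms of $\Phi_i$, $\Psi_i$ and the entries of $\Theta_{i,i'}$ are at most $2^{O(L)}$.
\item[(ii)] The monomial $z^j$ is a linear combination of $\Phi_0,\dots,\Phi_j$, and $z^{-j}$ is a linear combination of $\Psi_0,z^{-1}\Psi_1,\dots,z^{-j}\Psi_j$. All coefficients are at most $2^{O(L)}$ in absolute value.
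\end{enumerate}
\end{lemma}
\begin{proof}
Each $M_i$ with $i\le j$ satisfies $\re M_i\succeq\frac12I$, so $\norm{M_i^{-1}}\le2$. Let $x=M_i^{-1}\mathbf e_i$. As $\Phi_i=\delta_ix$ is monic, $1/\delta_i=\mathbf e_i^*x=x^*M_i^*x$. Hence
\[
2\ge|1/\delta_i|\ge\tfrac12\norm x_2^2\ge\tfrac12\norm{M_i}^{-2}.
\]
The bounds on $\Phi_i$ and $\Psi_i$ now follow from~\eqref{eq:levinson}.

To bound $\Theta_{0,i}$ we find a second solution of the recursion. Let $\tau=\sum_{l=1}^ja_lz^{-l}$. Let $G_i$ be the part of $\tau\Phi_i$ with exponents at least $0$. Let $H_i$ be the part of $\tau\Psi_i$ with exponents at least $1$, minus the constant $a_0$. For $i<j$, the coefficient of $z^{-1}$ in $\tau\Phi_i$ is $\Lambda(z\Phi_i)=\alpha_i\delta_i$, and the constant coefficient of $\tau\Psi_i$ is $\Lambda(\Psi_i)-a_0=\delta_i-a_0$. Therefore
\[
G_{i+1}=zG_i+\alpha_i\delta_i-\alpha_i(H_i+\delta_i)=zG_i-\alpha_iH_i,\qquad H_{i+1}=H_i-\beta_izG_i .
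\]
So $\Theta_{0,i}$ maps $(0,-a_0)^T$ to $(G_i,H_i)^T$ and $(1,1)^T$ to $(\Phi_i,\Psi_i)^T$. Both images have norm $2^{O(L)}$, and $|a_0|\ge\frac12$. This bounds $\Theta_{0,i}$. Since $\det\Theta_{0,i}=z^i\delta_i/\delta_0$, the adjugate formula bounds $\Theta_{i,i'}=\Theta_{0,i'}\Theta_{0,i}^{-1}$.

For (ii), equation~\eqref{eq:levinson} implies that $\Lambda(\Phi_i\cdot z^{-i'}\Psi_{i'})$ equals $\delta_i$ if $i=i'$ and $0$ otherwise. To see this, expand $\Psi_{i'}$ into monomials if $i\ge i'$, and expand $\Phi_i$ if $i<i'$. The coefficients in question are thus $\Lambda(z^{j-i}\Psi_i)/\delta_i$ and $\Lambda(z^{-j}\Phi_i)/\delta_i$, and (i) bounds them.
\end{proof}

\begin{lemma}[Christoffel--Darboux Formula]\label{lem:cd}
Suppose that the parameters fit $\Lambda$ up to $d-1$ and that $\re M\succ0$. Writing $\Phi,\Psi,\delta$ for $\Phi_{d-1},\Psi_{d-1},\delta_{d-1}$, we have
\[
z^{d-1}K_M(z)=\frac1\delta\Big(\Psi\,\frac{d}{dz}(z\Phi)-z\Phi\,\frac{d}{dz}\Psi\Big).
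\]
\end{lemma}
\begin{proof}
Let $F^\sharp(z)=z^{d-1}F(1/z)$. By~\eqref{eq:levinson}, the first and last columns of $M^{-1}$ are $\Psi/\delta$ and $\Phi/\delta$. Transposing a Toeplitz matrix reverses the order of its rows and columns. So the first and last rows of $M^{-1}$ are $\Phi^\sharp/\delta$ and $\Psi^\sharp/\delta$. Let $\Gamma(z,w)=\sum_{j,j'}(M^{-1})_{j,j'}z^jw^{j'}$, and define $\Gamma_0$ in the same way for $M_{d-2}$. The matrix $M_{d-2}$ is both the leading and the trailing block of $M$, so block inversion gives
\[
\Gamma=\Gamma_0+\Phi(z)\Psi^\sharp(w)/\delta\qquad\text{and}\qquad\Gamma=zw\,\Gamma_0+\Psi(z)\Phi^\sharp(w)/\delta .
\]
Hence $\delta(1-zw)\Gamma=\Psi(z)\Phi^\sharp(w)-zw\,\Phi(z)\Psi^\sharp(w)$. Differentiate with respect to $z$, set $w=1/z$, and use $K_M(z)=\Gamma(z,1/z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toeplitz}]
\emph{The algorithm.} Let $\omega=\sum_{|j|<d}a_jz^{-j}$, $U_j=\omega\Phi_j$ and $V_j=\omega\Psi_j$. Then $\Lambda(z\Phi_j)$ is the coefficient of $z^{-1}$ in $U_j$, and $\Lambda(z^{-j-1}\Psi_j)$ is the coefficient of $z^{j+1}$ in $V_j$.

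A recursive call for a range $[i,j)$ receives the coefficients of $U_i$ and $V_i$ with exponents in $[i-j,-1]\cup[i+1,j]$, and it returns $\Theta_{i,j}$. If $j=i+1$, it finds $\alpha_i,\beta_i$ from~\eqref{eq:fit} and updates a global variable from $\delta_i$ to $\delta_{i+1}$. Otherwise, let $i'$ be the midpoint. The call first handles $[i,i')$. It then computes the required coefficients of $(U_{i'},V_{i'})^T=\Theta_{i,i'}(U_i,V_i)^T$; these depend only on the given ones, because $\Theta_{i,i'}$ has degree at most $i'-i$. Finally it handles $[i',j)$ and returns $\Theta_{i',j}\Theta_{i,i'}$.

We make the call for $[0,d-1)$ and then apply Lemma~\ref{lem:cd}. All numbers are kept in fixed point with $b=\Theta(L\log d)$ bits before and after the binary point. Keeping the recursion stack on a tape, this takes $\tO(db)=\tO(L^2)$ steps.

\medskip\noindent\emph{The precision.} Let $\alpha_j,\beta_j$ now denote the rounded values that the algorithm actually computes. Let $\Theta_{i,j},\Phi_j,\Psi_j,\delta_j,U_j,V_j$ be defined exactly from these values. The parameters fit some functional $\Lambda'$, with values $a'_j$ and matrix $M'$, such that $a'_0=a_0$. Let $\epsilon=2^{-c'L}$ for a large constant $c'$. We show by induction on $j$ that
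\begin{equation}\label{eq:backward}
|a_i-a'_i|\le\epsilon\qquad\text{for all }|i|\le j .
\end{equation}

Assume~\eqref{eq:backward} for some $j<d-1$. Then $\re M'_j\succeq\frac12I$, so Lemma~\ref{lem:sizes} applies to $\Lambda'$. In particular, every quantity computed before $\alpha_j,\beta_j$ has an exact counterpart of norm $2^{O(L)}$. Each computed matrix $\Theta$ results from a product tree of depth $O(\log d)$. The input of a leaf results from $O(\log d)$ further multiplications by such matrices. Each multiplication increases the larger of its two input errors by a factor $2^{O(L)}$. So the inputs of the leaves $i\le j$ have error at most $2^{O(L\log d)-b}$. The computed $\delta_i$ has error at most $\sum_{l\le i}2^{1-b}|\delta_i/\delta_l|\le2^{O(L)-b}$.

Since $|\delta_i|^{\pm1}\le2^{O(L)}$, the divisions in the leaves produce $\alpha_i,\beta_i$ that satisfy~\eqref{eq:fit} for $\Lambda$ up to an error $\epsilon_0=2^{O(L\log d)-b}$. For $\Lambda'$ these equations hold exactly. Thus for all $i\le j$,
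\[
|(\Lambda-\Lambda')(z\cdot\Phi_i)|\le\epsilon_0\qquad\text{and}\qquad|(\Lambda-\Lambda')(z^{-1}\cdot z^{-i}\Psi_i)|\le\epsilon_0 .
\]
Expanding $z^j$ and $z^{-j}$ by Lemma~\ref{lem:sizes}(ii) gives $|a_i-a'_i|\le2^{O(L)}\epsilon_0$ for $i=\pm(j+1)$. None of the hidden constants depends on $j$ or $b$. So this is at most $\epsilon$ for a suitable $b=O(L\log d)$, which completes the induction.

Now apply Lemmas~\ref{lem:sizes} and~\ref{lem:cd} to $\Lambda'$ with $j=d-1$. They show that the algorithm computes the coefficients of $K_{M'}$ up to error $2^{O(L\log d)-b}\le\epsilon$. Finally,
\[
\norm{M^{-1}-M'^{-1}}\le\norm{M^{-1}}\,\norm{M-M'}\,\norm{M'^{-1}}\le2d\epsilon,
\]
so corresponding coefficients of $K_M$ and $K_{M'}$ differ by at most $2d^2\epsilon$. Choosing $c'$ large enough gives the prescribed accuracy.
\end{proof}

\end{document}
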